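# A short proof, with the optimal exponent, that branch-and-bound is a PTAS for multiple knapsack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Encz, Mastrolilli and Vercesi proved that standard best-first branch-and-bound, stopped at relative gap $\alpha$, is a polynomial-time approximation scheme (PTAS) for the multiple knapsack problem with a fixed number $m$ of knapsacks. We prove their theorem, for the same algorithm, with two inequalities and a count. The proof lowers the exponent of $n$ in the node bound from $\Theta(m/(1-\alpha)^2)$ to $\lceil m\alpha/(1-\alpha)\rceil$. An instance with identical items shows that this exponent is optimal for every $\alpha$ and $m$.

## 1. Known results and what is new

An instance of *multiple knapsack* has $n\ge1$ items with profits $p_j$ and weights $w_j$, and $m\ge1$ knapsacks with capacities $C_i$. All data are nonnegative integers. A *packing* assigns some of the items to knapsacks within the capacities. OPT is the largest profit of a packing.

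Encz, Mastrolilli and Vercesi [1] study the branch-and-bound algorithm $A^{\mathrm{knap}}_\alpha$, recalled in Section 2. Their main theorem on it is the following. All references to [1] follow the extended arXiv version.

> **[1, Theorem 1].** For every fixed $0<\alpha<1$, $A^{\mathrm{knap}}_\alpha$ returns an $\alpha$-approximate solution after processing $O(n^{c_{\alpha,m}+1}m^{c_{\alpha,m}})$ nodes, for a constant $c_{\alpha,m}$ depending only on $\alpha$ and $m$.

A remark after their proof gives the value
$$c_{\alpha,m}=1+\max\left\{\frac{m\alpha}{(1-\alpha)^2},\ \frac{m+1}{1-\alpha}\right\}.$$
I know of no other proof of this theorem and no better constant.

Throughout this paper, $0<\alpha<1$ and
$$c=\left\lceil\frac{m\alpha}{1-\alpha}\right\rceil-1,$$
the largest integer strictly below $m\alpha/(1-\alpha)$.

**Theorem A.** *$A^{\mathrm{knap}}_\alpha$ returns a packing of profit at least $\alpha\cdot\mathrm{OPT}$ after branching on at most*
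$$\sum_{k=0}^{c}\binom{n}{k+1}m^k\ \le\ n^{c+1}m^{c}$$
*nodes.*

Each branching creates at most $m+1$ nodes, and $c+1<c_{\alpha,m}$. So Theorem A implies [1, Theorem 1], including its explicit constant, whether one counts branched nodes or all created nodes. Each node takes polynomial time, so the algorithm is a PTAS for fixed $m$.

**Theorem B.** *For every $n\ge c+m$ there is an instance on which $A^{\mathrm{knap}}_\alpha$ branches on at least $\binom{n-m+1}{c+1}$ nodes. Hence, for fixed $\alpha$ and $m$, its worst-case number of nodes is $\Theta\big(n^{\lceil m\alpha/(1-\alpha)\rceil}\big)$.*

For example, take $m=2$ and $\alpha=0.97$, a setting used in the experiments of [1]. The exponent given there exceeds $2157$, and the true exponent is $65$.

**What is simpler.** The proof in [1] compares each branching item with the LP value of the *residual* instance. To return to the original instance, it combines three lemmas with the $(m+1)$-approximation guarantee of the rounding. It tracks the residual approximation ratios along a path, estimates a compound fraction, and passes to a limit along a sequence of extremal instances.

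We compare each branching item with the node's *full* upper bound, which is the quantity in the stopping test. All the steps just listed then become unnecessary, and the exponent improves by a factor of about $1-\alpha$. We use no lemma of [1]. The only outside fact behind Theorems A and B is that the greedy rule solves the fractional knapsack problem.

**Credit.** We keep two ideas of [1]: best-first search branches only on nodes with a large gap, and the tree can be counted by limiting the number of packing decisions on a path. The principle that a solution contains few items of large profit is classical; see Sahni [2] and Frieze and Clarke [3]. The instance for Theorem B adapts Jeroslow's [4].

Finkel'shtein [5] reported polynomial growth of the $\varepsilon$-approximate branching tree in 1977 for a different problem, the multidimensional knapsack problem. I have not seen the text of that note, and I claim no priority for the general principle. What is new here is the direct proof for the algorithm of [1] and its exact exponent.

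## 2. The algorithm

At a *node* $v$, some items are *packed* into specified knapsacks within the capacities, some are *rejected*, and the rest are *free*. At the root all items are free. Let $P(v)$ be the profit of the packed items.

**Upper bound.** $U(v)$ is the optimum of the LP relaxation with the decisions at $v$ fixed. It includes $P(v)$.

The LP is solved greedily [6, 7]. Put the free items of weight zero into knapsack 1. Lay the other free items end to end from $0$, in order of nonincreasing $p_j/w_j$, as half-open intervals $[a_j,a_j+w_j)$. Lay the residual capacities on the same line as intervals $[0,b_1),[b_1,b_2),\dots,[b_{m-1},b_m)$. Each knapsack receives the fraction of each item that overlaps it. This is optimal, because it is the greedy fractional optimum even when the knapsacks are merged into one.

An item is *critical* if its interval contains one of $b_1,\dots,b_m$. There are at most $m$ critical items. Every other item used by the LP solution lies wholly in one knapsack. The *pivot* $j(v)$ is a critical item of largest profit.

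**Lower bound.** Extend the packed items of $v$ in one of two ways:

- add all free items that the LP solution puts wholly in one knapsack; or
- add a single critical item, provided it fits in some knapsack.

$L(v)$ is the profit of the best such packing. The description in [1] does not discuss critical items that fit nowhere. Remark 1 treats the other natural convention, which is to delete such items.

**Search.** Initially the root is the only *active* node. Let $z$ be the largest value of $L$ seen so far. While there is an active node and $z<\alpha\max\{U(v):v\text{ active}\}$, choose an active node $v$ of largest $U(v)$ and *branch* on it.

Branching replaces $v$ by its children. There is one child for each knapsack in which $j(v)$ fits, with $j(v)$ packed there, and one child with $j(v)$ rejected. Children with $U<z$ are discarded. When the loop ends, return the packing of profit $z$. Ties may be broken arbitrarily.

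Two facts follow at once from these definitions.

- **(a)** $U$ does not increase from a parent to a child, since the child's LP is the parent's LP with more variables fixed.
- **(b)** $P(v)\le L(v)$ and $U(v)-L(v)\le m\,p_{j(v)}$, since the first extension loses only critical items.

If there is no critical item, then $L(v)=U(v)$, and $v$ is never branched on.

## 3. Proof of Theorem A

**A branched node has at most $c$ packed items.** When the algorithm branches on $v$, we have $L(v)\le z<\alpha U(v)$. In particular $U(v)>0$, and (b) gives
$$p_{j(v)}\ \ge\ \frac{U(v)-L(v)}{m}\ >\ \frac{1-\alpha}{m}\,U(v). \tag{1}$$
Suppose $v$ has $k$ packed items. Each is the pivot of an ancestor $u$ of $v$. Inequality (1) holds at $u$, and $U(u)\ge U(v)$ by (a). Therefore
$$k\,\frac{1-\alpha}{m}\,U(v)\ \le\ P(v)\ \le\ L(v)\ <\ \alpha\,U(v). \tag{2}$$
Thus $k<m\alpha/(1-\alpha)$, that is, $k\le c$.

**Counting.** A branched node has a free item, so its depth is at most $n-1$. If it has $k$ packed items, its path from the root is determined by its own depth, the $k$ smaller depths at which the pivot was packed, and the $k$ knapsacks chosen. So there are at most $\binom{n}{k+1}m^k$ such nodes. Sum over $k\le c$. The sum is at most $n^{c+1}m^c$, because an $n$-element set has at most $n^{c+1}$ nonempty subsets of size at most $c+1$.

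**Approximation.** Every packing consistent with a branched node is consistent with one of its children. So at termination an optimal packing is consistent with some node $v$ that is either discarded or active, and $\mathrm{OPT}\le U(v)$. If $v$ was discarded, then $U(v)\le z$. If $v$ is active, then $\alpha U(v)\le z$. In both cases $z\ge\alpha\cdot\mathrm{OPT}$. ∎

This completes the proof of [1, Theorem 1]. Nothing below is needed for it.

## 4. Proof of Theorem B

The inequality $c<m\alpha/(1-\alpha)$ is equivalent to $c<\alpha(c+m)$. So we can choose an integer $M\ge2$ such that
$$c<\alpha R,\qquad\text{where } R=c+m-\frac mM .$$
Write $c=c_1+\dots+c_m$ with any nonnegative integers $c_i$. Take $n$ items of profit $1$ and weight $M$, and capacities $C_i=(c_i+1)M-1$. Knapsack $i$ has room for exactly $c_i$ whole items, so $z\le\mathrm{OPT}=c$ at all times.

Call a node *good* if it has at most $n-c-m$ rejected items. A good node has at least $c+m$ items that are not rejected, so its LP solution fills the total capacity $RM$. Hence $U=R$ at every good node.

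Since $z\le c<\alpha R$, a good node is never discarded, and the algorithm cannot stop while one is active. So every good node that is created is also branched on.

Now fix an order for $c$ packing decisions that uses knapsack $i$ exactly $c_i$ times. Insert $e\le n-c-m$ rejections anywhere in this sequence. The items are identical, so the sequence is feasible whatever the pivots are, and each of its prefixes describes a good node. By induction on the length of the prefix, all these nodes are created and branched on. Different sequences give different nodes, so the number of branched nodes is at least
$$\sum_{e=0}^{n-c-m}\binom{c+e}{c}=\binom{n-m+1}{c+1}.\qquad ∎$$

## 5. Remarks

**Remark 1 (deleting items that fit nowhere).** Suppose that each node, before solving its LP, rejects all free items that fit in no residual knapsack. Facts (a) and (b) and the proof of Theorem A hold unchanged.

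For $c\ge1$, the worst case of this variant is exactly $\Theta(n^c)$. For the upper bound, the pivot now always fits, so $L(v)\ge P(v)+p_{j(v)}$. By (1), inequality (2) then holds with $k+1$ in place of $k$ and $P(v)+p_{j(v)}$ in place of $P(v)$. This gives $k\le c-1$.

For the lower bound, use the instance of Section 4. No item is deleted at a node with fewer than $c$ packed items. The sequences with $c-1$ packing decisions therefore give at least $\binom{n-m}{c}$ branched nodes.

**Remark 2 (other search orders).** Section 3 uses best-first selection only to ensure that $z<\alpha U(v)$ when $v$ is branched on. Any other order, such as depth-first or breadth-first, has this property if it discards a selected node whenever $\alpha U(v)\le z$. This is the usual pruning with a tolerance [8]. Such a discarded node satisfies the inequality needed in the approximation step. So, with this pruning, Theorem A holds for every search order.

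**Remark 3 (comparison with scheduling).** For makespan minimization on $m\ge2$ unrelated machines, [1, Theorem 2] gives the node bound $m^{\lfloor m^2/\varepsilon\rfloor}$, which does not depend on $n$. Its proof amounts to the analogue of (1), and we restate it to explain the contrast with Theorem B.

Let $q_j$ be the shortest processing time of job $j$, and let $Q=\sum_jq_j$. At a node $v$, that algorithm computes a lower bound $T(v)$ and a fractional schedule with all loads at most $T(v)$ and at most $m$ split jobs [9]. In particular $T(v)\ge Q/m$. It rounds by moving each split job to its fastest machine, and it branches on the split job $j$ of largest $q_j$.

Under best-first search with stopping ratio $1+\varepsilon$, every branched node satisfies
$$(1+\varepsilon)T(v)<T(v)+mq_j,\qquad\text{so}\qquad q_j>\varepsilon Q/m^2 .$$
At most $D=\lfloor m^2/\varepsilon\rfloor$ jobs are this large. Branched nodes therefore have depth less than $D$, and there are at most $m^D$ of them.

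In scheduling every job must be assigned, so the whole instance has few large jobs. In knapsack only the *packed* large items are few, and choosing which ones to reject produces the power of $n$. Theorems 3 and 4 of [1] concern modified scheduling algorithms that merge similar nodes, and are not treated here.
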